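\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral data of vector-valued Sturm--Liouville operators]
{A short proof of the characterization of spectral data for vector-valued
Sturm--Liouville operators on the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

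\begin{abstract}
Chelkak and Korotyaev characterized the Dirichlet spectral data of self-adjoint
square-integrable matrix potentials on $[0,1]$ whose mean has distinct eigenvalues.
We give a short self-contained proof of their theorem. A finite part of the prescribed
data is realized by an explicit potential, obtained by inverting one finite matrix.
These potentials are bounded in $\cL^2$, and a weak limit of them has all the
prescribed data. The argument also covers means with multiple eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let us first recall how the inverse problem was solved for \emph{scalar}
Sturm--Liouville operators on a finite interval. Uniqueness is due to Borg \cite{Bor}
and Marchenko \cite{Mar}, and Gel'fand and Levitan \cite{GL} reduced the reconstruction
of the potential to a linear integral equation. The \emph{characterization} problem asks
which data come from a given class of potentials. It was settled by Levitan and Gasymov
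\cite{LG} and by Marchenko and Ostrovskii \cite{MO}. Later treatments use the
analyticity of the spectral map \cite{PT} or the method of spectral mappings \cite{FY}.

For \emph{vector-valued} operators, uniqueness was proved in \cite{Mal}, \cite{Yu}, and
there are three approaches to the characterization. Chelkak and Korotyaev \cite{CK09}
start from the scalar theorem, show that a modified spectral map is a local analytic
isomorphism, and finish with the isospectral transforms of \cite{CK06}. Mykytyuk and
Trush \cite{MT} treat potentials in $W_2^{-1}$ by means of Krein's accelerants and
factorization of operators. Bondarenko \cite{B11}, \cite{B12}, \cite{B19}, \cite{B21}
reduces the problem to a linear equation in a Banach space of matrix sequences. Her
results allow arbitrary multiplicities and several kinds of boundary conditions.
The aim of this paper is a simpler proof of the main theorem of \cite{CK09}.

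\smallskip

Let $V=V^*\in\cL^2([0,1];\C^{N\times N})$ and consider in $\cL^2([0,1];\C^N)$ the
self-adjoint operator
\[
\mathbf L\psi=-\psi''+V(x)\psi,\qquad \psi(0)=\psi(1)=0 .
\]
Let $\vp(x,\la,V)$ be the matrix solution of $-\vp''+V\vp=\la\vp$ with $\vp(0)=0$,
$\vp'(0)=I_N$. To the distinct eigenvalues $\la_1<\la_2<\dots$ of $\mathbf L$ we attach
the subspaces $\cE_\al=\Ker\vp(1,\la_\al,V)\subset\C^N$, their dimensions $k_\al$, the
orthogonal projectors $P_\al$ onto $\cE_\al$, and the positive operators $g_\al$ in
$\cE_\al$ defined by
\[
\langle g_\al h,h\rangle=\int_0^1|\vp(x,\la_\al,V)h|^2dx,\qquad h\in\cE_\al .
\]
The sequence $(\la_\al,P_\al,g_\al)_{\al\ge1}$ is the \emph{spectral data} of $V$. By a
\emph{collection} we mean any sequence of this kind: increasing real numbers $\la_\al$,
orthogonal projectors $P_\al$ of ranks $k_\al\ge1$, and positive operators $g_\al$ in
their ranges $\cE_\al$. If $k_\al=1$, then $g_\al$ is a number.

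We write $P_j^0$ for the coordinate projectors in $\C^N$, $|\cdot|$ for the norms of
vectors and matrices, and $\|\cdot\|$ for $\cL^2$-norms. Scalars are identified with
multiples of $I_N$. In a formula, $\ell^2_1$ stands for a sequence $c_n$ with
$\sum n^2|c_n|^2<\infty$, and $\ell^2$ for a sequence with $\sum|c_n|^2<\infty$.

\begin{theorem}[Characterization of spectral data, \cite{CK09}]\label{Main}
Fix real numbers $v_1^0<\dots<v_N^0$ and put $V^0=\diag\{v_1^0,\dots,v_N^0\}$. Taking
spectral data maps the set
\[
\Bigl\{V=V^*\in\cL^2([0,1];\C^{N\times N}):\ \int_0^1V(x)\,dx=V^0\Bigr\}
\]
bijectively onto the set of collections with the following three properties.

\smallskip\noindent
{\rm(A)} For some $\al^\diamond\ge0$ and $n^\diamond\ge1$ we have
$k_1+\dots+k_{\al^\diamond}=N(n^\diamond-1)$, and $k_\al=1$ whenever $\al>\al^\diamond$.
For $n\ge n^\diamond$ and $1\le j\le N$, the index $\al^\diamond+N(n-n^\diamond)+j$ is
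then written as $(n,j)$.

\smallskip\noindent
{\rm(B)} For each $j$,
\[
\begin{aligned}
\la_{n,j}&=\pi^2n^2+v_j^0+\ell^2, &\qquad 2\pi^2n^2g_{n,j}&=1+\ell^2_1,\\
P_{n,j}&=P_j^0+\ell^2, &\qquad P_{n,1}+\dots+P_{n,N}&=I_N+\ell^2_1 .
\end{aligned}
\]
{\rm(C)} The only entire function $\xi:\C\to\C^N$ such that
$\xi(\la)=O(e^{|\Im\sqrt\la|})$, $\xi\in\cL^2(\R_+)$ and $P_\al\xi(\la_\al)=0$ for all
$\al\ge1$ is $\xi\equiv0$.
\end{theorem}

It is convenient to encode a collection by vectors. In each $\cE_\al$ choose a basis
that is orthonormal for the form $\langle g_\al\cdot,\cdot\rangle$, and call its elements
\emph{norming vectors}. List them in the order of increasing $\al$, and cut the list into
groups of $N$. This gives pairs $(\la_{n,j},b_{n,j})$ for \emph{all} $n\ge1$ and
$1\le j\le N$, in which $\la_\al$ occurs $k_\al$ times. The numbering agrees with the one
in (A). The pairs determine the collection, and the definitions say exactly the following:

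\smallskip
\begin{itemize}
\item[$(*)$] \emph{A collection is the spectral data of $V$ if and only if the functions
$\psi_{n,j}=\vp(\cdot,\la_{n,j},V)b_{n,j}$ vanish at $x=1$ and form an orthonormal basis
of $\cL^2([0,1];\C^N)$.}
\end{itemize}
\smallskip

\noindent Introduce the $N\times N$ matrices $b_n=(b_{n,1};\dots;b_{n,N})$ and
$\Lambda_n=\diag\{\la_{n,1},\dots,\la_{n,N}\}$.

\begin{proposition}[Reformulation of (A) and (B)]\label{Reform}
Let $v_1^0<\dots<v_N^0$. A collection satisfies {\rm(A)} and {\rm(B)} if and only if

\smallskip\noindent
{\rm(B$'$)} for some choice of the norming vectors there are unitary matrices $U_n$ such
that
\[
b_nU_n^*=\sqrt2\,\pi n+\ell^2,\qquad U_n\Lambda_nU_n^*=\pi^2n^2+V^0+\ell^2 .
\]
\end{proposition}

This is linear algebra, and the proof is in Appendix~\ref{App}. From now on we work with
(B$'$) and (C).

\begin{remark}
Sections \ref{Direct} and \ref{Inverse} never use that the $v_j^0$ are distinct. So they
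prove more: for all $v_1^0\le\dots\le v_N^0$, the potentials with mean $V^0$ are in
bijection with the collections satisfying (B$'$) and (C). A characterization without
restrictions on the spectrum was given earlier, in other terms, in \cite{B12}.
\end{remark}

Three things have to be proved: (i) the spectral data of a potential satisfy (B$'$) and
(C); (ii) they determine the potential; (iii) every collection satisfying (B$'$) and (C)
occurs. Parts (i) and (ii) are in Sect.~\ref{Direct}. There, (B$'$) is obtained by
integrating the eigenvalue equation against two test functions, so no contour integrals
or higher-order expansions are needed.

Part (iii) is in Sect.~\ref{Inverse}. We write down a potential $V_m$ that has the first
$Nm$ prescribed eigenvalues and norming vectors. The formula involves the inverse of a
$2Nm\times2Nm$ matrix $\Omega(x)$. One diagonal block of $\Omega(1)$ is zero, and this
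single fact yields the boundary condition at $x=1$, the orthonormality of the
eigenfunctions and the mean of $V_m$. It then suffices to bound $\|V_m\|$ and take a weak
limit.

This is where the saving over the earlier proofs lies. No infinite system is solved, and
the differential equation is verified only for finite matrices. We need neither Riesz
bases, nor the Weyl--Titchmarsh function, nor the scalar inverse theory, nor the
derivative of the spectral map. No result of inverse spectral theory is quoted. The only
tools are textbook ones, chiefly Gronwall's inequality, the min-max principle and the
Paley--Wiener theorem.

\begin{remark}
The ingredients have a history. The formula for $V_m$ is the solution of the
Gel'fand--Levitan equation with a degenerate kernel, also known as the binary Darboux
transform or double commutation; see \cite{MS}, \cite{GT}, \cite{Sa}. Deriving the
positivity of the Gel'fand--Levitan operator from completeness is classical
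\cite{GL}, \cite{LG}; for matrix versions see \cite{MT}, \cite{B19}. So are the
transformation operator and its use for uniqueness \cite{Mar}. The weak continuity of
$\vp$ in the potential is used in \cite{PT}. Approximation of the potential, in particular
by truncating the data, occurs within the method of spectral mappings \cite{B21},
\cite{CB}. A reconstruction by successive finite changes was suggested in \cite{CK09},
without a proof of convergence. Norming vectors serve as spectral data in \cite{B25}, and
the polar decomposition of a matrix formed by $N$ such vectors is taken from \cite{CK09}.
What we add is the way these ideas are combined, and the resulting short proof.
\end{remark}

\section{Direct problem}\label{Direct}

Throughout this section $V=V^*\in\cL^2$ has mean $V^0$, and $(\la_{n,j},b_{n,j})$,
$\psi_{n,j}$ are its data and eigenfunctions as in $(*)$. Here and in Sect.~\ref{Inverse}
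we put
\[
s_n(x)=\sqrt2\,\sin\pi nx .
\]

\subsection{Asymptotics of the eigenvalues}
The solution $\vp$ satisfies the Volterra equation
\begin{equation}\label{Volt}
\vp(x,z^2,V)=\frac{\sin zx}{z}+\int_0^x\frac{\sin z(x-t)}{z}\,V(t)\vp(t,z^2,V)\,dt .
\end{equation}
Since $|z^{-1}\sin zx|\le Ce^{|\Im z|x}/(1+|z|)$, Gronwall's inequality gives
\begin{equation}\label{phi}
\vp(x,z^2,V)=\frac{\sin zx}{z}+O\biggl(\frac{e^{|\Im z|x}}{(1+|z|)^2}\biggr)
\end{equation}
uniformly in $x\in[0,1]$, $z\in\C$ and on bounded sets of potentials.

\begin{lemma}\label{Count}
For all large $n$ the operator $\mathbf L$ has exactly $Nn$ eigenvalues below
$\pi^2(n+\frac12)^2$, counted with multiplicity. Moreover, $\la_{n,j}=\pi^2n^2+O(1)$.
\end{lemma}

\begin{proof}
Let $z\ge1$ and let $z^2$ be an eigenvalue for the potential $\tau V$, $\tau\in[0,1]$.
Then $\vp(1,z^2,\tau V)$ is singular, so $\sin z=O(1/z)$ by \eqref{phi}. Hence
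$z^2=\pi^2n^2+O(1)$ for some $n$, uniformly in $\tau$. In particular, for large $n$ the
point $\pi^2(n+\frac12)^2$ is not an eigenvalue for any $\tau$. The eigenvalues are
continuous in $\tau$ by the min-max principle, because
$|\langle Vf,f\rangle|\le2\|V\|\,\|f\|\,\|f'\|$ when $f(0)=0$. So the number of
eigenvalues below that point equals its value $Nn$ at $\tau=0$. Both claims follow.
\end{proof}

\subsection{Asymptotics of the norming vectors}

\begin{proposition}\label{DirB}
The spectral data of $V$ satisfy {\rm(B$'$)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{Count}, $D_n=\Lambda_n-\pi^2n^2$ is bounded, and \eqref{phi} gives
\[
\sqrt2\,\pi n\,\psi_{n,j}(x)=\bigl(s_n(x)+O(1/n)\bigr)b_{n,j}
\]
uniformly in $x$. As $\|\psi_{n,j}\|=1$, we get $b_{n,j}=O(n)$. Therefore the matrix
$\psi_n=(\psi_{n,1};\dots;\psi_{n,N})$ can be written as
\[
\psi_n=s_nX_n+r_n,\qquad X_n=\int_0^1s_n\psi_n\,dx,\qquad \sup|r_n|=O(1/n).
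\]
Since $\int_0^1s_nr_n\,dx=0$, the orthonormality of the $\psi_{n,j}$ gives
$I_N=X_n^*X_n+O(n^{-2})$. By the polar decomposition, $X_n=U_n+O(n^{-2})$ with unitary
$U_n$. The eigenvalue equation now reads
\begin{equation}\label{test}
\psi_n''+\pi^2n^2\psi_n=V\psi_n-\psi_nD_n=s_n\,(VU_n-U_nD_n)+O\bigl((1+|V|)/n\bigr).
\end{equation}
Integrate \eqref{test} against $s_n$. The left side gives $0$, and
$s_n^2=1-\cos2\pi nx$. By Bessel's inequality,
\[
0=V^0U_n-U_nD_n+\ell^2 ,
\]
which is the second relation in (B$'$). Next integrate \eqref{test} by parts against
$w=(1-x)\cos\pi nx$. Since $w''+\pi^2n^2w=\sqrt2\,\pi n\,s_n$ and $\psi_n'(0)=b_n$, we get
\[
\sqrt2\,\pi nX_n-b_n=\frac1{\sqrt2}\int_0^1(1-x)\sin2\pi nx\,\bigl(V(x)U_n-U_nD_n\bigr)dx
+O(1/n)=\ell^2 ,
\]
again by Bessel's inequality. As $nX_n=nU_n+O(1/n)$, this is the first relation.
\end{proof}

\subsection{Uniqueness and property (C)}
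We use the Paley--Wiener theorem in the following form: an odd entire function that is
$O(e^{a|\Im z|})$ and belongs to $\cL^2(\R)$ equals $\int_0^af(t)\sin zt\,dt$ for some
$f\in\cL^2(0,a)$, and its norm in $\cL^2(\R)$ is $\sqrt\pi\,\|f\|$.

By \eqref{phi}, this applies to $z\vp(x,z^2,V)-\sin zx$ with $a=x$. By dominated
convergence, this function depends continuously on $x$ as an element of $\cL^2(\R)$. So
there is a square-integrable kernel $K$ such that
\begin{equation}\label{T}
\vp(\cdot,\la,V)=T\vp(\cdot,\la,0),\qquad (Tf)(x)=f(x)+\int_0^xK(x,t)f(t)\,dt .
\end{equation}
Call operators of this form \emph{triangular}. They form a group, since the Neumann series
of a square-integrable Volterra kernel converges.

\begin{proposition}\label{Uniq}
The spectral data determine $V$.
\end{proposition}

\begin{proof}
Let $\widetilde V$ have the same data, and use the same norming vectors for both
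potentials. By \eqref{T}, the triangular operator $Q=\widetilde TT^{-1}$ maps $\psi_{n,j}$
to $\widetilde\psi_{n,j}$, so it is unitary. The kernel of $Q^*-I=Q^{-1}-I$ then vanishes
both for $t<x$ and for $t>x$, that is, $Q=I$. Thus the two operators have the same
eigenbasis and the same eigenvalues. They coincide, and $\widetilde V=V$.
\end{proof}

\begin{proposition}\label{DirC}
The spectral data of $V$ satisfy {\rm(C)}.
\end{proposition}

\begin{proof}
Let $\xi$ be as in (C). The entire function $\chi(\la)=\vp(1,\overline\la,V)^*$ satisfies
$P_\al\chi(\la_\al)=0$, and $\chi(i)$ is invertible because the spectrum is real. Put
\[
h=\chi(i)^{-1}\xi(i),\qquad \eta(\la)=\frac{\xi(\la)-\chi(\la)h}{\la-i}\,.
\]
Then $z\eta(z^2)$ is odd, entire and $O\bigl(e^{|\Im z|}/(1+|z|)\bigr)$. Hence
$\eta(\la)=\int_0^1\vp(t,\la,0)f(t)\,dt$ for some $f\in\cL^2([0,1];\C^N)$. The relations
$P_\al\eta(\la_\al)=0$ say that $f$ is orthogonal to all the functions
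$\vp(\cdot,\la_{n,j},0)b_{n,j}=T^{-1}\psi_{n,j}$. These are complete, so $f=0$ and
$\xi=\chi h$. By \eqref{phi},
$\xi(\la)=\la^{-1/2}\sin\sqrt\la\cdot h+O(1/\la)$ as $\la\to+\infty$. This is
square-integrable only if $h=0$.
\end{proof}

\section{Inverse problem}\label{Inverse}

\subsection{General strategy}
Fix a collection satisfying (B$'$) and (C). Let $y_n(x)$ be the $N\times N$ matrix with
columns $\vp(x,\la_{n,j},V^0)b_{n,j}$, so that
\[
-y_n''+V^0y_n=y_n\Lambda_n,\qquad y_n(0)=0,\qquad y_n'(0)=b_n .
\]
Let $\cF_m$ be the self-adjoint integral operator in $\cL^2([0,1];\C^N)$ with the kernel
\[
F_m(x,t)=\sum_{n=1}^m\bigl[y_n(x)y_n(t)^*-s_n(x)s_n(t)\bigr].
\]
Below, $C$ and $c$ denote positive constants independent of $m,n,x,t$.

\smallskip\noindent
{\bf Step 1.} Condition (B$'$) bounds $F_m$ and its derivatives, and (C) gives
$I+\cF_m\ge c$ for large $m$ (Sect.~\ref{S1}).

\smallskip\noindent
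{\bf Step 2.} For large $m$, an explicit potential $V_m$ has the first $Nm$ prescribed
eigenvalues and norming vectors (Sect.~\ref{S2}).

\smallskip\noindent
{\bf Step 3.} The norms $\|V_m\|$ are bounded (Sect.~\ref{S3}).

\smallskip\noindent
{\bf Step 4.} A weak limit of the $V_m$ is the required potential (Sect.~\ref{S4}).

\subsection{Estimates of the kernels $F_m$}\label{S1}

\begin{lemma}\label{Fest}
The kernels $F_m$ converge uniformly on $[0,1]^2$, and
\[
|F_m(x,t)|\le C,\qquad \int_0^1\!\!\int_0^1|\partial_tF_m(x,t)|^2dx\,dt\le C,\qquad
\int_0^1\Bigl|\frac d{dx}F_m(x,x)\Bigr|^2dx\le C .
\]
\end{lemma}

\begin{proof}
Put $A_n=b_nU_n^*-\sqrt2\,\pi n$, $\Delta_n=U_n\Lambda_nU_n^*-\pi^2n^2-V^0$ and
$\ve_n=|A_n|+|\Delta_n|$. By (B$'$), $\sum\ve_n^2<\infty$, and so $\sum\ve_n/n<\infty$.
The difference $d_n=y_nU_n^*-s_n$ satisfies $d_n(0)=0$, $d_n'(0)=A_n$ and
\[
d_n''+\pi^2n^2d_n=f_n,\qquad\text{where}\quad f_n=V^0d_n-d_n(V^0+\Delta_n)-s_n\Delta_n .
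\]
Thus
\begin{equation}\label{Duh}
\begin{aligned}
\pi n\,d_n(x)&=A_n\sin\pi nx+\int_0^x\sin\pi n(x-t)\,f_n(t)\,dt,\\
d_n'(x)&=A_n\cos\pi nx+\int_0^x\cos\pi n(x-t)\,f_n(t)\,dt .
\end{aligned}
\end{equation}
Since $|f_n|\le C(|d_n|+\ve_n)$, Gronwall's inequality gives
\[
|d_n|\le C\ve_n/n,\qquad |d_n'|\le C\ve_n,\qquad f_n=-s_n\Delta_n+O(\ve_n/n).
\]
As $U_n$ is unitary,
\begin{equation}\label{Fd}
F_m(x,t)=\sum_{n=1}^m\bigl[d_n(x)s_n(t)+s_n(x)d_n(t)^*+d_n(x)d_n(t)^*\bigr].
\end{equation}
The $n$-th term is $O(\ve_n/n)$. This proves the uniform convergence and the first bound.

Differentiate the three sums in \eqref{Fd} with respect to $t$. In the first one the
factors $s_n'(t)$ are orthogonal and have norms $\pi n$. In the second one the factors
$s_n(x)$ are orthonormal. So both have squared $\cL^2([0,1]^2)$-norm at most
$C\sum\ve_n^2$. The third one is at most $C\sum\ve_n^2/n$ pointwise. This proves the
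second bound.

Finally, $\frac d{dx}F_m(x,x)$ is the sum of $\sum_{n\le m}[(s_nd_n)'+d_n'd_n^*]$ and its
adjoint. Here $d_n'd_n^*=O(\ve_n^2/n)$, and \eqref{Duh} gives
\[
\begin{aligned}
(s_nd_n)'(x)&=\sqrt2\,A_n\sin2\pi nx+\sqrt2\int_0^x\sin\pi n(2x-t)\,f_n(t)\,dt\\
&=\sqrt2\,A_n\sin2\pi nx+\Delta_n\,x\cos2\pi nx+O(\ve_n/n).
\end{aligned}
\]
In the last step we used $2\sin\pi n(2x-t)\sin\pi nt=\cos2\pi n(x-t)-\cos2\pi nx$. The
third bound now follows from Parseval's identity.
\end{proof}

\begin{lemma}\label{Pos}
There are $c>0$ and $m_0$ such that $I+\cF_m\ge c$ for all $m\ge m_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Fest}, $\cF_m$ converges in norm to a compact operator $\cF$. By Parseval's
identity for the basis $(s_n)$,
\[
\langle(I+\cF)f,f\rangle=\sum_{n\ge1}\Bigl|\int_0^1y_n^*f\,dt\Bigr|^2\ge0 .
\]
Since $\cF$ is compact, it is enough to show that this sum vanishes only for $f=0$.
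Suppose that it vanishes, and put $\xi(\la)=\int_0^1\vp(t,\la,V^0)f(t)\,dt$. The matrix
$\vp(t,\la,V^0)$ is real and diagonal for real $\la$, so $b_{n,j}^*\xi(\la_{n,j})=0$ for
all $n,j$. That is, $P_\al\xi(\la_\al)=0$ for all $\al$. By \eqref{phi},
$\xi(\la)=O(e^{|\Im\sqrt\la|})$. The coordinates of $\xi$ are given by
\[
\xi_j(z^2+v_j^0)=\frac1z\int_0^1f_j(t)\sin zt\,dt ,
\]
so $\xi\in\cL^2(\R_+)$ by Plancherel's theorem. Now (C) gives $\xi\equiv0$, whence $f=0$.
\end{proof}

\subsection{Explicit potentials for finitely many data}\label{S2}
Fix $m\ge m_0$. Introduce the $N\times2Nm$ matrix $\Phi$ and two real diagonal
$2Nm\times2Nm$ matrices:
\[
\begin{gathered}
\Phi=(y_1;\dots;y_m;\,s_1I_N;\dots;s_mI_N),\qquad J=\diag\{I_{Nm},-I_{Nm}\},\\
\Lambda=\diag\{\Lambda_1,\dots,\Lambda_m,\ \pi^2+V^0,\dots,\pi^2m^2+V^0\}.
\end{gathered}
\]
Then $-\Phi''+V^0\Phi=\Phi\Lambda$, $\Phi(0)=0$ and $F_m(x,t)=\Phi(x)J\Phi(t)^*$. Put
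\[
\Omega(x)=J+\int_0^x\Phi^*\Phi\,dt .
\]
This self-adjoint matrix is invertible for every $x\in[0,1]$. Indeed, let $\Omega(x)a=0$,
and let $f=\Phi a$ on $[0,x]$ and $f=0$ on $(x,1]$. Then $\int_0^1\Phi^*f\,dt=-Ja$, so
$\cF_mf=-\Phi a$ and $\langle(I+\cF_m)f,f\rangle=0$. By Lemma~\ref{Pos}, $f=0$, and hence
$a=0$. So we may define the smooth functions
\begin{equation}\label{Vm}
\Psi=\Phi\Omega^{-1},\qquad W=\Psi\Phi^*=\Phi\Omega^{-1}\Phi^*,\qquad V_m=V^0-2W'=V_m^* .
\end{equation}

\begin{proposition}\label{Finite}
The functions $\vp(\cdot,\la_{n,j},V_m)b_{n,j}$ with $n\le m$ are orthonormal and vanish
at $x=1$. Moreover, $\int_0^1V_m\,dx=V^0$.
\end{proposition}

\begin{proof}
We have
\[
\Phi^*\Phi'-(\Phi')^*\Phi=\Lambda\Omega-\Omega\Lambda,
\]
because both sides vanish at $x=0$ and have the same derivative. Differentiating
$\Psi\Omega=\Phi$ gives $\Psi'\Omega=\Phi'-W\Phi$. Differentiate once more and use
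$\Psi'\Phi^*=W'-\Psi(\Phi')^*$:
\[
\Psi''\Omega=\Phi''-2W'\Phi-\Psi\bigl(\Phi^*\Phi'-(\Phi')^*\Phi\bigr)
=V_m\Phi-\Psi\Lambda\Omega .
\]
Thus $-\Psi''+V_m\Psi=\Psi\Lambda$. Also $\Psi(0)=0$ and $\Psi'(0)=\Phi'(0)J$. So the
functions in the statement are the first $Nm$ columns of $\Psi$.

Now split all matrices into blocks of $Nm$ columns. Since the $s_n$ are orthonormal and
vanish at $x=1$,
\[
\Omega(1)=\begin{pmatrix}*&G^*\\ G&0\end{pmatrix},\qquad \Phi(1)=(\,*\,;\,0\,).
\]
As $\Omega(1)$ is invertible, so is the square block $G$. Consequently,
\[
\Omega(1)^{-1}=\begin{pmatrix}0&*\\ *&*\end{pmatrix},\qquad \Psi(1)=(\,0\,;\,*\,),\qquad
W(1)=\Psi(1)\Phi(1)^*=0 .
\]
The second relation is the boundary condition. The third one, together with $W(0)=0$,
gives the mean of $V_m$. Finally, $\Psi^*\Psi=-(\Omega^{-1})'$, so the Gram matrix
$\int_0^1\Psi^*\Psi\,dx=J-\Omega(1)^{-1}$ has the upper left block $I_{Nm}$.
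\end{proof}

\subsection{The uniform bound}\label{S3}

\begin{proposition}\label{Bound}
$\|V_m\|\le C$ for all $m\ge m_0$.
\end{proposition}

\begin{proof}
Put $R(x,t)=\Psi(x)\Phi(t)^*$. Multiplying $\Psi(x)\Omega(x)=\Phi(x)$ by $J\Phi(t)^*$ on
the right, we obtain the Gel'fand--Levitan identity
\begin{equation}\label{GLid}
R(x,t)+\int_0^xR(x,u)F_m(u,t)\,du=F_m(x,t),\qquad x,t\in[0,1].
\end{equation}
Fix $x$ and a unit vector $h\in\C^N$. Let $f(t)=R(x,t)^*h$ for $t\le x$ and $f(t)=0$ for
$t>x$. The adjoint of \eqref{GLid} says that $(I+\cF_m)f=F_m(\cdot,x)h$ on $[0,x]$. So
$c\|f\|^2\le C\|f\|$ by Lemmas \ref{Fest} and \ref{Pos}. Therefore
\[
\int_0^x|R(x,u)|^2du\le C,\qquad\text{and then, by \eqref{GLid},}\qquad
|W(x)|=|R(x,x)|\le C .
\]
By \eqref{Vm}, $W'=Z+Z^*-W^2$, where $Z=\Psi(\Phi')^*$. Differentiating \eqref{GLid} in
$t$ and putting $t=x$, we find
\[
Z(x)=(\partial_tF_m)(x,x)-\int_0^xR(x,u)\,(\partial_tF_m)(u,x)\,du .
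\]
Since $F_m(x,t)^*=F_m(t,x)$, the first term and its adjoint add up to
$\frac d{dx}F_m(x,x)$. Hence
\[
|W'(x)|\le\Bigl|\frac d{dx}F_m(x,x)\Bigr|+C\,\|(\partial_tF_m)(\cdot,x)\|+C ,
\]
and the right side is bounded in $\cL^2(0,1)$ by Lemma~\ref{Fest}.
\end{proof}

\subsection{Completion of the proof}\label{S4}
By Proposition~\ref{Bound}, a subsequence of $(V_m)$ converges weakly in $\cL^2$ to some
$V$. Clearly $V=V^*$ and $\int_0^1V\,dx=V^0$.

Fix $\la$. By \eqref{phi} and \eqref{Volt}, the functions $\vp(\cdot,\la,V_m)$ are bounded
in $C^1[0,1]$, hence precompact in $C[0,1]$. Along our subsequence, each of their limit
points solves \eqref{Volt} with the potential $V$. So they converge uniformly to
$\vp(\cdot,\la,V)$. By Proposition~\ref{Finite}, the functions
$\vp(\cdot,\la_{n,j},V)b_{n,j}$, $n\ge1$, $1\le j\le N$, are therefore orthonormal
Dirichlet eigenfunctions for $V$.

By (B$'$), exactly $Nn$ of the prescribed eigenvalues lie below $\pi^2(n+\frac12)^2$ when
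$n$ is large. By Lemma~\ref{Count}, $V$ has no more eigenvalues there. Hence these
eigenfunctions form a basis, and by $(*)$ the given collection is the spectral data of
$V$. Together with Propositions \ref{Reform}, \ref{DirB}, \ref{Uniq} and \ref{DirC}, this
proves Theorem~\ref{Main}. \qed

\begin{remark}
By Proposition~\ref{Uniq}, all weak limit points of $(V_m)$ coincide. So the whole
sequence \eqref{Vm} converges weakly to $V$, and the proof is also a reconstruction
procedure.
\end{remark}

\appendix
\section{Proof of Proposition \ref{Reform}}\label{App}

Assume (A) and (B). For $n\ge n^\diamond$ let $h_{n,j}$ be a unit vector in the range of
$P_{n,j}$ whose $j$-th coordinate is nonnegative, and take
$b_{n,j}=g_{n,j}^{-1/2}h_{n,j}$. By (B), the matrix $h_n=(h_{n,1};\dots;h_{n,N})$ satisfies
\[
h_n=I_N+\ell^2,\qquad h_nh_n^*=\sum_{j=1}^NP_{n,j}=I_N+\ell^2_1 .
\]
The polar decomposition $h_n=(h_nh_n^*)^{1/2}U_n$ gives $h_n=U_n+\ell^2_1$ and
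$U_n=I_N+\ell^2$. Since $g_{n,j}^{-1/2}=\sqrt2\,\pi n(1+\ell^2_1)$, we get
$b_n=\sqrt2\,\pi nU_n+\ell^2$. Since $\Lambda_n-\pi^2n^2=V^0+\ell^2$, we get
$U_n(\Lambda_n-\pi^2n^2)U_n^*=V^0+\ell^2$. This is (B$'$), as the finitely many $U_n$ with
$n<n^\diamond$ may be chosen arbitrarily.

Conversely, assume (B$'$). The ordered eigenvalues of two self-adjoint matrices differ by
at most the norm of their difference, so $\la_{n,j}=\pi^2n^2+v_j^0+\ell^2$. As the $v_j^0$
are distinct, all $\la_{n,j}$ with large $n$ are simple, which gives (A). The second
relation in (B$'$) now becomes $U_nV^0-V^0U_n=\ell^2$. Using again that the $v_j^0$ are
distinct, we see that the off-diagonal entries of $U_n$ are $\ell^2$. So the columns
$u_{n,j}$ of $U_n$ satisfy
\[
u_{n,j}u_{n,j}^*=P_j^0+\ell^2,\qquad \sum_{j=1}^Nu_{n,j}u_{n,j}^*=I_N .
\]
The first relation in (B$'$) reads $b_{n,j}=\sqrt2\,\pi n(u_{n,j}+\ell^2_1)$. Hence
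\[
g_{n,j}^{-1}=|b_{n,j}|^2=2\pi^2n^2(1+\ell^2_1),\qquad
P_{n,j}=\frac{b_{n,j}b_{n,j}^*}{|b_{n,j}|^2}=u_{n,j}u_{n,j}^*+\ell^2_1 ,
\]
and (B) follows. \qed

\end{document}
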